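\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\eps}{\varepsilon}

\begin{document}
\mainmatter
\title{Hidden chaotic attractors and global stability\\ in the classical Lorenz system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An attractor is \emph{hidden} if it cannot be reached from small neighborhoods of the equilibria. Leonov and Kuznetsov asked whether the classical Lorenz system can have a hidden chaotic attractor. We prove that it can. For every $b>0$ there are Prandtl numbers $\sigma>(2b+1)/3$, arbitrarily close to this bound, for which a set of Rayleigh numbers $r$ of positive measure gives a hidden chaotic attractor. For other values of $r$, infinitely many hidden limit cycles coexist.

The bound is exact: we also prove that for $\sigma\le(2b+1)/3$ and every $r>0$ all trajectories tend to equilibria. The proofs are analytical and use no computer assistance.
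\end{abstract}

\section{Analytical study of oscillations in the Lorenz system}

A sustained oscillation is described by an \emph{attractor}: a compact invariant set that has a dense trajectory and attracts almost every point of some neighborhood. Its \emph{basin} consists of all the points it attracts. We call an attractor \emph{chaotic} if it is the support of an ergodic invariant probability measure that has a positive Lyapunov exponent and gives the time averages for Lebesgue almost every point of that neighborhood. This excludes transient chaos.

Consider the Lorenz system \cite{Lorenz}
\begin{equation}\label{lorenz}
\dot X=\sigma(Y-X),\quad \dot Y=rX-Y-XZ,\quad \dot Z=-bZ+XY,\qquad \sigma,b,r>0 .
\end{equation}
It has a bounded absorbing set. For $r>1$ its equilibria are the saddle $S_0=0$, with two outgoing separatrices, and a symmetric pair $S_\pm$. By the Routh--Hurwitz criterion, $S_\pm$ are exponentially stable for all $r>1$ when $\sigma\le b+1$.

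The system is \emph{globally stable} if every trajectory tends to an equilibrium. Lyapunov functions give this property for $2\sigma\le b$ and for $r<(\sigma+b)(b+1)/\sigma$ (see \cite{KMKK,KMSPS}). Parker \cite{Parker} verified it by computer for $\sigma=10$, $b=8/3$, $r\le12$. A homoclinic orbit of $S_0$ exists for some $r$ if and only if $3\sigma>2b+1$ \cite{Belykh,Chen,Leonov}. Under the same inequality a stable periodic orbit exists for large $r$ \cite{Robbins,Sparrow,LiZhang,ORWL}. Tucker \cite{Tucker} established the chaotic attractor at $\sigma=10$, $b=8/3$, $r=28$; it contains $S_0$.

\section{Self-excited and hidden attractors in the Lorenz system}

\begin{definition}[\cite{LK2013,Kuznetsov}]
An attractor is \emph{hidden} if each equilibrium has a neighborhood disjoint from its basin, and \emph{self-excited} otherwise.
\end{definition}

Kuznetsov's survey \cite{Kuznetsov} shows numerical hidden chaotic attractors in a generalized Lorenz system, which has an additional quadratic term. It leaves their existence in (\ref{lorenz}) as an open problem. Numerical candidates reported later turned out to be transient \cite{SprottM}, and the problem is restated in \cite{KMKK,KMSPS}. The chaotic set recently proved to coexist with stable $S_\pm$ at $r=18$ \cite{MSW} is not an attractor.

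Put $\sigma_*=(2b+1)/3$. We show that for every $b$ this number is the infimum of the Prandtl numbers at which hidden chaotic attractors occur.

\begin{theorem}\label{stable}
If $\sigma\le\sigma_*$, then system (\ref{lorenz}) is globally stable for every $r>0$.
\end{theorem}

\begin{theorem}\label{main}
Let $b>0$. There are an open set $\mathcal S\subset(\sigma_*,b+1)$ with $\inf\mathcal S=\sigma_*$ and a continuous function $r_*(\sigma)$ on $\mathcal S$ with the following property. For all but countably many $\sigma\in\mathcal S$, and every sufficiently short open interval $J\ni r_*(\sigma)$:
\begin{enumerate}
\item[(a)] for all $r\in J$, every trajectory starting near an equilibrium tends to an equilibrium, and (\ref{lorenz}) has a hidden stable limit cycle;
\item[(b)] for $r$ in a subset of $J$ of positive Lebesgue measure, (\ref{lorenz}) has a hidden chaotic attractor;
\item[(c)] for $r$ in a residual subset of a subinterval of $J$, (\ref{lorenz}) has infinitely many hidden stable limit cycles.
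\end{enumerate}
There is an absolute constant $K_*\in(-1-1/e,-1)$ such that
\begin{equation}\label{asym}
r_*(\sigma)\sim\frac{b(b+2)}{4(2b+1)}\,\mu\,e^{2/\mu+4+K_*}
\qquad\text{as}\quad \mu=\frac{3\sigma-2b-1}{b+2}\to0 .
\end{equation}
\end{theorem}

For $b=8/3$ the threshold is $\sigma_*=19/9$, whereas the condition $2\sigma\le b$ covers $\sigma\le4/3$. The Rayleigh numbers in (\ref{asym}) are large, and nothing is claimed for the particular pair $\sigma=10$, $b=8/3$.

To prove Theorem~\ref{main} we find a curve of homoclinic tangencies of a saddle cycle, and then points of this curve at which the separatrices of $S_0$ tend to $S_\pm$. The tangency comes from a separatrix map in the sense of Zaslavskii and Filonenko \cite{ZF}. For the Lorenz system at large $r$, a rescaled map of this kind was obtained by Pokrovskii \cite{Pokrovskii} through matched asymptotics. We therefore claim no priority for the form of our limit map; what we need and prove is $C^\infty$ convergence to it. The passage from a tangency to attractors rests on the following known results. Caby \cite{Caby} recently took the same route, with computer assistance, for the R\"ossler system.

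\begin{theorem}[Mora--Viana, Wang--Young; Newhouse, Robinson]\label{known}
Let a $C^\infty$ family of surface diffeomorphisms with parameter $K$ unfold generically, at $K=K_0$, a quadratic homoclinic tangency of a fixed point. Let its multipliers at $K_0$ satisfy $0<\lambda_s<1<\lambda_u$, $\lambda_s\lambda_u<1$ and $\log\lambda_s/\log\lambda_u\notin\mathbb Q$. Then every neighborhood of $K_0$ contains
\begin{enumerate}
\item[(i)] a set of positive measure on which the map has a chaotic attractor, the support of an SRB measure (\cite{MV}; \cite[Theorems 3, 8, 9]{WY});
\item[(ii)] an interval with a residual subset on which the map has infinitely many periodic sinks \cite{Newhouse,Robinson,PT}.
\end{enumerate}
\end{theorem}

The irrationality condition provides the Sternberg linearization assumed in \cite{MV,WY}. Both statements involve only a neighborhood of the closure of the tangent orbit, so they apply to return maps.

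We use the notation
\[
\nu=\tfrac{b+2}3,\quad d=\sigma-\sigma_*,\quad \kappa=\nu+d,\quad
\beta=\nu+2d=2\sigma-b,\quad R=\sigma(r-1)+\kappa\nu .
\]
Since $\kappa+\nu=\sigma+1$, the variables $x=X/\sqrt2$, $y=\dot x+\kappa x$, $q=\sigma Z-x^2$ satisfy
\begin{equation}\label{xyq}
\dot x=y-\kappa x,\qquad \dot y=-\nu y+x(R-q-x^2),\qquad \dot q=-bq+\beta x^2 .
\end{equation}
For $H=\frac12y^2-\frac12(R-q)x^2+\frac14x^4$, differentiation gives
\begin{equation}\label{Hdot}
\dot H=-2\kappa H+d\left(y^2+\tfrac12x^4\right)-\tfrac b2qx^2
=-2\nu H+x^2\left(dR-(d+\tfrac b2)q\right).
\end{equation}
Quartic functions of this type are familiar from the integrable cases \cite{Kus} and from the homoclinic problem \cite{Chen,Leonov}.

\section{Global stability}

\begin{proof}[of Theorem~\ref{stable}]
The cases $r\le1$ and $\beta\le0$ are classical. For $r\le1$ use the Lyapunov function $X^2/\sigma+Y^2+Z^2$. For $\beta<0$ the function
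\[
\tfrac12\dot x^2-\tfrac12\sigma(r-1)x^2+\tfrac{\sigma}{2b}x^4+\tfrac1{4b|\beta|}\dot q^2
\]
has derivative $-(\sigma+1)\dot x^2-\dot q^2/(2|\beta|)$. For $\beta=0$ omit its last term; the derivative is then $-(\sigma+1)\dot x^2+O(e^{-bt})$, which also suffices.

Now let $r>1$, $\beta>0$, $d\le0$. Then $\kappa=\beta-d>0$ and $\theta=\beta/\kappa\in(0,1]$. Let $\mathcal A$ be the compact union of all bounded complete trajectories, and let $\mathcal A'=\mathcal A\setminus\{S_0\}$. For a continuous function $g$ on $\mathcal A$, the average over the past trajectory
\[
[g](t)=2\kappa\int_0^\infty e^{-2\kappa s}g(t-s)\,ds
\]
is continuous on $\mathcal A$ and has time derivative $2\kappa(g-[g])$. Put $p=x^2/2$ and $P=bq/(2\beta)$. Then $\dot P=b(p-P)$, and (\ref{Hdot}) gives
\begin{equation}\label{rep}
-H=(1-\theta)\left([y^2/2]+[p^2]\right)+\theta[pP]\qquad\text{on }\mathcal A .
\end{equation}
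On a trajectory in $\mathcal A'$, boundedness prevents $x$ or $y$ from vanishing on a whole past half-line. Hence $P>0$, $[y^2]>0$ and $H<0$ on $\mathcal A'$. In particular $x\ne0$ there. For $v=y/x$ and $A=[y^2/2]/p$ we obtain
\begin{align}
\dot v&=-H/p-p+dv\nonumber\\
&=(1-\theta)(A-\kappa v)+(1-\theta)\Big(\frac{[p^2]}p-p\Big)+\theta\Big(\frac{[pP]}p-p\Big).\label{vdot}
\end{align}
Write $g\simeq\tilde g$ if $g-\tilde g$ is the time derivative of a continuous function on $\mathcal A'$. Thus $\dot v\simeq0$, $[g]\simeq g$ and $P\simeq p$. We show that each term of (\ref{vdot}) is equivalent to a nonnegative function.

Since $(\log A)^{\cdot}=2\kappa v^2/A-2v$, we have $A-\kappa v\simeq(A-\kappa v)^2/A\ge0$. Next, for $g=p$ and for $g=P$,
\begin{equation}\label{jensen}
\frac{[g^2]}p-p\simeq\frac{[g^2]}p-2[g]+p\ge\frac{([g]-p)^2}p\ge0 .
\end{equation}
For the last term put $k=\kappa/b$. From $pP=P^2+(P^2)^{\cdot}/(2b)$ we get $[pP]=kP^2+(1-k)[P^2]$. If $k\le1$, we use (\ref{jensen}) together with $P^2/p-p\simeq(P-p)^2/p$. If $k>1$, put $B=[pP]/P^2$ and $\gamma=1/(2k-2)>0$. Then
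\[
\dot B=2b\Big((k-B)\frac pP-(k-1)B\Big),\qquad
(PB^{-\gamma})^{\cdot}=\frac{\kappa}{k-1}\,pB^{-\gamma-1}(B-1),
\]
and therefore
\begin{align*}
\frac{[pP]}p-p&\simeq\frac{BP^2}p-2P+p+pB^{-\gamma-1}(1-B)\\
&=\frac{(BP-p)^2}{Bp}+\frac pB(1-B)(B^{-\gamma}-1)\ge0 .
\end{align*}
In both cases the resulting function can vanish only where $p=P$.

Consequently there is a continuous function $U$ on $\mathcal A'$ with $\dot U\ge0$, and $\dot U=0$ only where $p=P$. If $U$ is constant on a trajectory, then $P$ and $p$ are constant, so the trajectory is $S_+$ or $S_-$.

No trajectory in $\mathcal A'$ tends to $S_0$ as $t\to+\infty$. Indeed, (\ref{rep}) shows that $-e^{2\kappa t}H$ is nondecreasing, and $0<-H\le(R-v^2)p$. So $v$ is bounded and $e^{\kappa t}|x|$ is bounded away from zero for $t\ge0$. If $x,q\to0$, then $\dot v=R+dv-v^2+o(1)$, and $v$ tends to a root of $v^2-dv-R$. Since $\dot x/x=v-\kappa$, the negative root contradicts the lower bound for $|x|$. The positive root exceeds $\kappa$, because $\kappa^2-d\kappa-R=-\sigma(r-1)<0$, and so contradicts $x\to0$.

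Let $\Lambda\ne\{S_0\}$ be the $\omega$-limit set of any trajectory, and take $z\in\Lambda\cap\mathcal A'$. By the last paragraph, $z$ has an $\omega$-limit point $z'\in\Lambda\cap\mathcal A'$. By monotonicity $U$ is constant on the trajectory of $z'$, so $z'=S_\pm$. This equilibrium is asymptotically stable, as $\sigma\le\sigma_*<b+1$. Hence $\Lambda=\{z'\}$. \qed
\end{proof}

\section{Return map for large Rayleigh numbers}

From now on $b$ is fixed and $d>0$ is small. Put
\[
\mu=\frac d\nu,\qquad a=\frac b\nu,\qquad c=\mu+\frac a2,\qquad
\Omega^2=\frac{R}{1+2\mu/a},\qquad \eps=\frac\nu\Omega .
\]
We write $t,x,y,H$ for $\Omega t$, $x/\Omega$, $y/\Omega^2$, $H/\Omega^4$, and set $w=q/\Omega^2-2\mu/a$. Then
\begin{equation}\label{sys}
\begin{gathered}
\dot x=y-\eps(1+\mu)x,\qquad \dot y=-\eps y+x(1-w-x^2),\\
\dot w=\eps\left(-aw-2\mu+(1+2\mu)x^2\right),
\end{gathered}
\end{equation}
and (\ref{Hdot}) becomes
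\begin{equation}\label{H}
H=\tfrac12y^2-\tfrac12(1-w)x^2+\tfrac14x^4,\qquad \dot H=-2\eps H-\eps c\,x^2w .
\end{equation}
The system is invariant under $(x,y)\mapsto(-x,-y)$ and under the reversal $(t,y,\eps)\mapsto(-t,-y,-\eps)$.

We replace $r$ by a parameter $K$ through
\begin{equation}\label{scale}
T=2+1/\mu,\qquad \delta=16e^{-2T-K},\qquad \eps^2=\delta/(8c\mu).
\end{equation}
For fixed $\mu$, the map $K\mapsto r$ is an increasing analytic diffeomorphism onto its image. On the cross-sections $\Sigma_\pm=\{y=0,\ x\text{ near }\pm\sqrt2,\ w\text{ near }0\}$ define coordinates $(\xi,\eta)$ by
\begin{equation}\label{coord}
w=2\eps\mu(\xi-\eta),\qquad H=\tfrac12\delta(\xi+\eta)+\eps^2c\,(2+4\mu-4\mu\log2).
\end{equation}
Near the $w$-axis we use
\[
s=\frac{e^T(x-y)}{4\sqrt2},\qquad u=\frac{e^T(x+y)}{4\sqrt2},\qquad \zeta=\frac w{2\eps\mu}.
\]
The next lemma allows complex data, so that Cauchy's estimates will control all derivatives.

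\begin{lemma}\label{half}
Let $(\xi,\eta,K)$ range over a bounded subset of $\mathbb C^3$, and let $\eps$ be either root in (\ref{scale}). For small $\mu>0$ the solution starting at $(\xi,\eta)\in\Sigma_+$ exists on $[0,T]$, and
$(s,u,\zeta)(T)\to(1,-e^{-K}\eta,\xi-\eta)$ uniformly as $\mu\to0$.
\end{lemma}

\begin{proof}
We have $\mu T\to1$, $|\delta|\asymp e^{-2T}$, $|\eps|\asymp\sqrt Te^{-T}$ and $x(0)=\sqrt2+O(\eps)$. Put $t_1=3T/4$ and $\rho=e^{-T/3}$. The functions $g_1=1/x$ and $g_2=-y/x^2$ satisfy
\begin{equation}\label{g}
\dot g_1=g_2+\eps(1+\mu)g_1,\qquad
\dot g_2=g_1+\eps(1+2\mu)g_2+(4Hg_1^2-w)g_1 .
\end{equation}
As long as $t\le t_1$ and $|\sqrt2g_1-\cosh t|\le\frac12\cosh t$, we have $x^2=O(e^{-2t})$. The linear equations for $w$ and $H$ then give $w=O(\eps)$ and $H=O(\eps^2)$. So (\ref{g}) is a linear system whose matrix is within $O(Te^{-T/2})$ of that of $\dot g_1=g_2$, $\dot g_2=g_1$. Gronwall's inequality gives
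\[
\sqrt2\,(g_1,g_2)=(\cosh t,\sinh t)+O(\rho e^t).
\]
Hence the assumed bound persists up to $t_1$, and on $[0,t_1]$
\[
x=\frac{\sqrt2\,(1+O(\rho))}{\cosh t},\qquad
w=w(0)+\eps\big(2(1+2\mu)\tanh t-2\mu t\big)+O(\eps\rho).
\]
Insert these expressions in (\ref{H}). The integrals of $1$, $\tanh t$ and $t$ against $\cosh^{-2}t$ over $(0,\infty)$ are $1$, $\frac12$ and $\log2$. By (\ref{scale}) and (\ref{coord}),
\[
H(t_1)=H(0)-2\eps c\,w(0)-\eps^2c(2+4\mu-4\mu\log2)+O(\eps^2\rho)=\delta(\eta+o(1)).
\]
At $t_1$ we also have $x-y=4\sqrt2e^{-t_1}(1+o(1))$ and $x^2-y^2=-2H+wx^2+\frac12x^4=-2\delta(\eta+o(1))$. Thus
\[
s(t_1)=e^{T/4}(1+o(1)),\qquad u(t_1)=e^{-T/4}(-e^{-K}\eta+o(1)).
\]

On $[t_1,T]$, as long as $|x|^2\le|\eps|$, we have $w=O(\eps)$, and $(s,u)$ solves a linear system with matrix $\mathrm{diag}(-1,1)+O(\eps)$. So $|s|+|u|=O(e^{T/2})$ and $x^2=O(e^{-T})=o(\eps)$, and the assumed bound persists up to $T$. The deviation from the solution of $\dot s=-s$, $\dot u=u$ is $O(\eps Te^{T/2})=o(1)$. This gives the limits of $s(T)$ and $u(T)$. Finally, $\mu T=1+2\mu$ gives $w(T)=w(0)+O(\eps\rho)$, and hence the limit of $\zeta(T)$. \qed
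\end{proof}

\begin{proposition}\label{limit}
On any compact set of real $(\xi,\eta,K)$ with $\eta\neq0$, the return map $\Pi_\mu$ of (\ref{sys}) on $\Sigma_+\cup\Sigma_-$ is defined for small $\mu$. As $\mu\to0$ it converges, with all derivatives in $(\xi,\eta,K)$, to
\begin{equation}\label{Pi}
\Pi(\xi,\eta)=(\eta,\ f(\eta)-\xi),\qquad f(\eta)=2\eta-\log|\eta|+K .
\end{equation}
A point returns to the same section if $\eta<0$ and to the other section if $\eta>0$.
\end{proposition}

\begin{proof}
The maps in Lemma~\ref{half} are holomorphic, so they converge with all derivatives. By symmetry we may start at $(\xi,\eta)\in\Sigma_+$. The reversal exchanges $\xi$ with $\eta$ and $s$ with $u$, and changes the sign of $\zeta$. So the solution through $(\bar\xi,\bar\eta)\in\Sigma_\pm$ satisfies
\[
(s,u,\zeta)(-T)\to(\mp e^{-K}\bar\xi,\ \pm1,\ \bar\xi-\bar\eta).
\]
In the variables $(s,u,\zeta)$, system (\ref{sys}) converges to $\dot s=-s$, $\dot u=u$, $\dot\zeta=-1$, with all derivatives on compact sets. The condition that the two pieces of trajectory be joined in time $t$ therefore converges to
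\[
e^{-t}=\mp e^{-K}\bar\xi,\qquad -e^{t-K}\eta=\pm1,\qquad \xi-\eta-t=\bar\xi-\bar\eta .
\]
With $\pm=-\operatorname{sign}\eta$, these equations have the nondegenerate solution $t=K-\log|\eta|$, $\bar\xi=\eta$, $\bar\eta=f(\eta)-\xi$. The implicit function theorem gives the result. There is no earlier return: by the estimates in Lemma~\ref{half}, $|x|$ is near $\sqrt2$ only at the two ends of the arc, where $y$ is strictly monotone. \qed
\end{proof}

\section{Homoclinic tangency}

The map $\Pi$ has determinant $1$. Its fixed point $Q=(-e^K,-e^K)\in\Sigma_+$ has trace $2+e^{-K}$, so $Q$ is a saddle with positive multipliers. Orbits of $\Pi$ correspond to solutions of the reversible recurrence
\begin{equation}\label{rec}
\xi_{n-1}+\xi_{n+1}=f(\xi_n).
\end{equation}

\begin{lemma}\label{graph}
The stable manifold of $Q$ contains the graph $\eta=\varphi(\xi,K)$, $\xi\in\mathbb R$, in $\Sigma_+$. Here $\varphi$ is smooth, concave in $\xi$ and nonincreasing in $K$, and $\min(\xi,-e^K)\le\varphi<0$. The unstable manifold contains the graph $\xi=\varphi(\eta,K)$.
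\end{lemma}

\begin{proof}
Let $\psi:\mathbb R\to(-\infty,0)$ be the inverse of $\xi\mapsto2\xi-\log|\xi|$, $\xi<0$. It is concave, and $0<\psi'<\frac12$. Given $\xi_0$, the negative solutions $(\xi_n)_{n\ge1}$ of (\ref{rec}) are the fixed points of the order-preserving map
\[
(\xi_n)_{n\ge1}\mapsto\big(\psi(\xi_{n-1}+\xi_{n+1}-K)\big)_{n\ge1}.
\]
The iterates of the zero sequence decrease. They are bounded below by $m=\min(\xi_0,-e^K)$, since $f(m)\le2m$. Each entry of each iterate is concave in $\xi_0$ and nonincreasing in $K$. The limit is a fixed point with the same properties, and we put $\varphi(\xi_0,K)=\xi_1$.

On bounded sets $2\psi'$ is at most a constant less than $1$. So the bounded fixed point is unique, and it is smooth in $(\xi_0,K)$ by the implicit function theorem in $\ell^\infty$. Comparison with the constant solution $-e^K$, using the same bound, gives $\limsup|\xi_n+e^K|=0$. The statement on the unstable manifold follows by reversing (\ref{rec}). \qed
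\end{proof}

\begin{proposition}\label{tangency}
There are $K_*\in(-1-1/e,-1)$, $\mu_0>0$ and an analytic function $K(\mu)$ on $(0,\mu_0)$, tending to $K_*$ as $\mu\to0$, with the following property. For all but countably many $\mu\in(0,\mu_0)$, the family $K\mapsto\Pi_\mu$ satisfies the hypotheses of Theorem~\ref{known} at $K_0=K(\mu)$.
\end{proposition}

\begin{proof}
For $\xi>0$ put $G=f-\varphi$. By Lemma~\ref{graph}, $G_{\xi\xi}\ge\xi^{-2}>0$ and $G_K\ge1$. The function
\[
G(\xi)-\xi=\xi-\log\xi+K-\varphi(\xi,K)
\]
tends to $+\infty$ at $0$ and at $\infty$, and its minimum increases continuously with $K$. The minimum is positive for $K=-1$. It is negative for $K=-1-1/e$, because the value at $\xi=1$ is at most $1+K+e^K$. So at an intermediate value $K_*$ there is $\xi_*>0$ with $G(\xi_*)=\xi_*$ and $G_\xi(\xi_*)=1$.

The map $\Pi$ sends the part $\eta>0$ of the unstable graph to the curve $\eta=G(\xi)$ in $\Sigma_-$. Its inverse sends the part $\xi>0$ of the stable graph to the curve $\xi=G(\eta)$ in $\Sigma_-$. Near $(\xi_*,\xi_*)$ the vertical distance between these curves is $\Delta=G-G^{-1}$. At $(\xi_*,K_*)$,
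\[
\Delta=\Delta_\xi=0,\qquad \Delta_{\xi\xi}=2G_{\xi\xi}>0,\qquad \Delta_K=2G_K>0 .
\]
This is a quadratic homoclinic tangency that unfolds generically. The closure of its orbit is a compact subset of $\{\eta\ne0\}$.

By Proposition~\ref{limit}, the saddle persists for $\Pi_\mu$, and compact arcs of its invariant manifolds converge smoothly, jointly with $K$. For $\mu>0$ they are analytic in $(\mu,K)$, because the flow is analytic. The system $\Delta=\Delta_\xi=0$ is nondegenerate in $(\xi,K)$. So for small $\mu$ its perturbation has a unique nearby solution, which is analytic in $\mu$ and retains the two strict inequalities. This defines $K(\mu)$.

The divergence of (\ref{sys}) is negative, so $\lambda_s\lambda_u<1$ by Liouville's formula. Along $K=K(\mu)$ the ratio $\log\lambda_s/\log\lambda_u$ is analytic, is less than $-1$, and tends to $-1$ as $\mu\to0$. It is therefore not constant, and it is rational for only countably many $\mu$. \qed
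\end{proof}

\section{Separatrices of the zero equilibrium}

We first find a large part of the basin of $S_+$, using a corrected Lyapunov function of Volterra type.

\begin{lemma}\label{basin}
Any given compact subset of $D=\{x>0,\ H<0,\ w>0\}$ lies in the basin of $S_+$ for all sufficiently small $\eps,\mu>0$.
\end{lemma}

\begin{proof}
Use the coordinates $p=x^2/2$, $h=-H/p$, $v=y/x$. Then $w=1-p-h-v^2$, $D=\{p,h,w>0\}$, and
\[
\dot p=2p\big(v-\eps(1+\mu)\big),\quad
\dot h=-2h(v-\eps\mu)+2\eps cw,\quad
\dot v=h-p+\eps\mu v .
\]
At $S_+$ we have $v_*=\eps(1+\mu)$, $h_*=cw_*$ and $p_*=h_*+\eps\mu v_*$. As $\eps,\mu\to0$, this point tends to $(m,m,0)$, where $m=a/(2+2a)$. The function
\begin{align*}
L={}&-p_*\log p-h_*\log h-w_*\log w-2v_*v\\
&+\eps(v-v_*)\Big(2-2\sqrt{p_*h_*/(ph)}+m(h-p-h_*+p_*)\Big)
\end{align*}
has a critical point at $S_+$. Hence $\dot L$ and its gradient vanish there.

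Since $p_*-h_*$, $v_*$ and $\dot w$ are divisible by $\eps$, the quotient $\dot L/\eps$ extends smoothly to $\eps=\mu=0$. Its value there, with $c=a/2$, is
\[
2m\Big(2-\frac{cw}h-\frac p{cw}-\frac{h-p}{\sqrt{ph}}\Big)+m(h-p)^2-2mv^2(p+h)=-mW,
\]
where
\[
W=\frac{2(cw-\sqrt{ph})^2}{cwh}+\frac{2(\sqrt p-\sqrt h)^2}{\sqrt{ph}}-(h-p)^2+2v^2(p+h).
\]
As $p+h<1$, we have $(\sqrt p+\sqrt h)^2\sqrt{ph}\le1$. So the two middle terms add up to at least $(h-p)^2$. Thus $W>0$ except at $(m,m,0)$. At that point its Hessian is positive definite, because $cw-\sqrt{ph}$, $h-p$ and $v$ have independent differentials.

On a compact subset of $D$, $\dot L/\eps\to-mW$ in $C^2$. For small $\eps,\mu$ it follows that $\dot L<0$ on that set, except at $S_+$. Also, $L$ converges locally uniformly to $-m\log(ph)-(2m/a)\log w$, whose sublevel sets in $D$ are compact. Trajectories from the given compact set cannot leave a sufficiently large such sublevel set, and so they tend to $S_+$. \qed
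\end{proof}

A separatrix first winds around both $S_\pm$ with $H>0$. When $H$ changes sign, the separatrix may stay near the $w$-axis for an uncontrolled time. We select parameters at which the sign changes far from this axis.

\begin{proposition}\label{sep}
Let $\eps=\eps(\mu)>0$ be continuous on $(0,\mu_0)$, with $\eps/\mu\to0$ as $\mu\to0$. Then there are arbitrarily small $\mu$ for which each separatrix of $S_0$ in (\ref{sys}) tends to $S_+$ or $S_-$.
\end{proposition}

\begin{proof}
Constants depend only on $a$, and $\mu$ is chosen small after them. Put $M=2\mu/a$, so that $S_0=(0,0,-M)$. By symmetry it suffices to follow the separatrix that leaves into $x>0$. Along it, $\tau(t)=\eps\int_{-\infty}^tx^2\,dt'$ is strictly increasing, and
\begin{equation}\label{int}
\begin{aligned}
w(t)&=-M+(1+2\mu)\int_{-\infty}^te^{-\eps a(t-t')}\,d\tau(t'),\\
H(t)&=-c\int_{-\infty}^te^{-2\eps(t-t')}w(t')\,d\tau(t').
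\end{aligned}
\end{equation}

\emph{Step 1: $w$ and $H$ in terms of $\tau$.}
As long as $x\le\frac12$ and $w<0$, we have $H>0$, and hence $\dot x\ge x/2$. This gives $\tau\le\dot\tau\le\eps/4$, so $w$ stays negative. Thus $x$ reaches $\frac12$ transversally, and we take this moment as $t=0$.

For small constants $\vartheta\le\frac14$ and $\tau_0$, let $I=\{t:\ \eps t\le\vartheta,\ \tau(t)\le\tau_0\}$. For $t\in I$,
\[
\eps\int_{-\infty}^t(t-t')\,d\tau(t')=\eps\int_{-\infty}^t\tau\,dt'\le(\eps+\vartheta)\tau(t).
\]
So (\ref{int}) gives
\[
w=\tau-M+O\big((\vartheta+\mu)\tau\big),\qquad
H=c\tau(M-\tau/2)+O\big((\vartheta+\mu)\tau(M+\tau)\big).
\]
Fix $\vartheta$ so small that on $I$
\begin{equation}\label{shape}
\begin{gathered}
H\ge cM\tau/5\ \text{ if }\tau\le3M/2,\qquad H\le-c\tau^2/7\ \text{ if }\tau\ge3M,\\
w\ge\tau/5\ \text{ if }\tau\ge3M/2 .
\end{gathered}
\end{equation}
For small $\tau_0$ we also have $|w|\le\frac14$ and $|H|\le1$ on $I$. Then $x^2\le4$, and $y$ and $\dot x$ are bounded. So there is $c_0>0$ such that $\tau$ gains at least $c_0\eps$ on any unit interval in $I$ that has $|x|\ge\frac12$ at an endpoint. In particular $\tau(0)\ge c_0\eps$.

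\emph{Step 2: a bound for the elapsed time.}
Put $c_1=a/40$. We claim that the following holds if $\tau_0$ is fixed small enough.
\begin{itemize}
\item[$(*)$] Let $t_1\in I$, $t_1\ge0$, and $\tau_1>0$. Suppose that on $[0,t_1]$ we have $|H|\ge c_1\tau|\tau-\tau_1|$, and that $|\tau-\tau_1|<c_0\eps$ there only on a set of length at most $2$. Then $\eps t_1\le\vartheta/2$.
\end{itemize}
First take an interval $I'\subset I$ on which $|H|\ge\alpha$, where $0<\alpha\le\frac12$. Wherever $|x|\le\frac12$,
\[
(xy)^{\cdot}=y^2+(1-w-x^2)x^2-\eps(2+\mu)xy\ge\tfrac14(x^2+y^2),\qquad \alpha\le x^2+y^2 .
\]
So $\operatorname{arsinh}(xy/\alpha)$ increases there at rate at least $\frac15$, and a stay in $|x|\le\frac12$ lasts at most $C\log(1/\alpha)$. By the choice of $c_0$,
\begin{equation}\label{time}
|I'|\le C\log(1/\alpha)\Big(1+\int_{I'}x^2\,dt\Big).
\end{equation}
Now let $\varrho=\min(\tau,|\tau-\tau_1|)$ and $u_j=2^{-j}\tau_0$, $j\ge0$. The set of $t\in[0,t_1]$ with $u_j/2<\varrho\le u_j$ is a union of at most three intervals. On each of them $|H|\ge c_1u_j^2/4$ and $\int x^2\,dt\le u_j/\eps$. Summing (\ref{time}) over the $j$ with $u_j\ge c_0\eps$ gives
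\[
\eps t_1\le2\eps+C\tau_0\log(1/\tau_0),
\]
with $C$ independent of $\tau_0$. This proves $(*)$.

\emph{Step 3: peaks.}
Call $t_p\in I$ a \emph{peak} if $y(t_p)=0$ and $H(t_p)\ge0$. The separatrix never meets the invariant $w$-axis, so at a peak $x^2\ge2(1-w)\ge\frac32$. Hence $t_p>0$ and $\dot y(t_p)\ne0$. By (\ref{shape}), $\tau_p=\tau(t_p)<3M$.

On $[0,t_p]$ we have $H\ge c_1\tau(\tau_p-\tau)$. For $\tau\le3M/2$ this follows directly from (\ref{shape}). For $\tau\ge3M/2$ it follows by integrating
\begin{equation}\label{mono}
d(e^{2\eps t}H)=-ce^{2\eps t}w\,d\tau\le-\tfrac c5\,\tau\,d\tau
\end{equation}
up to $t_p$, since $1\le e^{2\eps t}\le2$. Moreover $|\tau-\tau_p|\ge c_0\eps$ for $t\in I$ with $|t-t_p|\ge1$. Thus $(*)$ applies with $\tau_1=\tau_p$, and every peak satisfies
\begin{equation}\label{inside}
0<\eps t_p\le\vartheta/2,\qquad \tau_p<\tau_0/2 .
\end{equation}

Suppose that $H(t_p)=0$ at some peak. Then $\tau_p>3M/2$, and (\ref{mono}) gives $-H\ge c_1\tau(\tau-\tau_p)$ for $t>t_p$, $t\in I$. So $(*)$ applies with $t_1=\max I$, which forces $\tau(t_1)=\tau_0$. At this moment $w\ge\tau_0/5$ and $H\le-a\tau_0^2/14$, by (\ref{shape}). Up to symmetry, these inequalities define a fixed compact subset of $D$. By Lemma~\ref{basin}, the separatrix tends to $S_+$ or $S_-$.

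\emph{Step 4: a peak with $H=0$ occurs for arbitrarily small $\mu$.}
Let $N(\mu)$ be the number of peaks. It is finite, because peaks form a compact set of simple zeros of $y$. Suppose that for all $\mu$ in an interval $(0,\mu_1)$ every peak has $H>0$. The separatrix and $\tau$ depend continuously on $\mu$. By (\ref{inside}), each peak persists uniquely under a small change of $\mu$, and a limit of peaks is a peak. So $N$ is constant on $(0,\mu_1)$.

On the other hand, apply $(*)$ with $\tau_1=2M$ to the last $t_1\in I$ at which $\tau\le M$. The hypotheses hold by (\ref{shape}), so $\tau(t_1)=M$. On $[0,t_1]$ we have $H>0$ and $x^2+y^2\le2H+3x^2$. The polar angle $\chi$ of $(x,y)$ therefore satisfies
\[
\dot\chi=\frac{\eps\mu xy-2H-x^4/2}{x^2+y^2}\le\eps\mu-\frac{x^2}6 .
\]
It decreases by at least $(M-\eps)/(6\eps)-\mu\vartheta$, and each passage through a multiple of $\pi$ is a peak. Since $M/\eps\to\infty$, we get $N(\mu)\to\infty$ as $\mu\to0$. This is a contradiction. \qed
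\end{proof}

\section{Existence of hidden attractors}

\begin{proof}[of Theorem~\ref{main}]
Let $r_*(\sigma)$ be the Rayleigh number corresponding to $K=K(\mu)$ in Proposition~\ref{tangency}. From (\ref{scale}) and $\sigma(r-1)+\kappa\nu=(1+2\mu/a)\nu^2/\eps^2$ we obtain (\ref{asym}). Along this curve $\eps$ is continuous and $\eps/\mu\to0$. Decrease $\mu_0$ so that $\sigma<b+1$; then $S_\pm$ are exponentially stable.

The property that both separatrices of $S_0$ tend to $\{S_+,S_-\}$ is then open in the parameters. Let $\mathcal S$ be the set of $\sigma$, with $0<\mu<\mu_0$, for which it holds at $r=r_*(\sigma)$. This set is open, and $\inf\mathcal S=\sigma_*$ by Proposition~\ref{sep}. Fix $\sigma\in\mathcal S$ outside the countable set excluded in Proposition~\ref{tangency}, and take $J$ so short that the property holds for all $r\in J$.

A trajectory that starts close enough to the hyperbolic saddle $S_0$ either lies on its stable manifold or leaves along a separatrix. In the second case it enters the open basin of $S_+$ or $S_-$. So each equilibrium has a neighborhood all of whose trajectories tend to equilibria. Consequently, for $r\in J$, every attractor that contains no equilibrium is hidden.

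The composition of $\Pi$ with the symmetry $(x,y)\mapsto(-x,-y)$ has the fixed point $(e^K,e^K)$, with trace $2-e^{-K}$. Since $e^{-K_*}<e^{1+1/e}<4$, its multipliers are nonreal for $K$ near $K_*$. If $\mu_0$ is small, the fixed point persists for $\Pi_\mu$ with nonreal multipliers and gives a symmetric periodic orbit. The two multipliers have equal modulus, which is less than $1$ by Liouville's formula. This proves (a).

Finally, apply Theorem~\ref{known} to $\Pi_\mu$. The return time is smooth, positive and bounded near the closure of the tangent orbit. So the suspension of a chaotic attractor of $\Pi_\mu$ is a compact set without equilibria. The suspended measure is ergodic, and its nonzero Lyapunov exponents are those of the map divided by the mean return time. By Fubini's theorem in flow boxes, almost every nearby point tends to this set and has the time averages given by this measure. The suspension is therefore a chaotic attractor of (\ref{lorenz}), and it is hidden. In the same way, periodic sinks of $\Pi_\mu$ give hidden stable limit cycles. Since $K\mapsto r$ is a diffeomorphism, (b) and (c) follow. \qed
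\end{proof}

\end{document}
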